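\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\tY}{\widetilde Y}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\newcommand{\pf}{\noindent{\bf Proof: }}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{center}
{\Large\bf A short proof of the Dong--Jiang characterization\\[2pt]
of the vertex operator algebra $V_{\Z\be}^{+}$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Dong and Jiang characterized the vertex operator algebras
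$V_{\Z\be}^+$ with $(\be,\be)=2k^2$, $k\geq2$, by their subspaces of
weight at most $4$. A short proof of their theorem is given. It uses
no tensor categories, no modular invariance and no computation of
structure constants. Either one of rationality and
$C_2$-cofiniteness may be dropped from the hypotheses.

2020MSC: 17B69
\end{abstract}

\section{Introduction}

The classification problem for rational vertex operator algebras of
central charge $1$ concerns three families: the rank one lattice
algebras $V_L$, their subalgebras $V_L^+$, and the fixed points of
$A_4$, $S_4$ and $A_5$ in $V_{\Z\al}$, where $(\al,\al)=2$. Dong and
Jiang characterized the second family in \cite{DJ1}, \cite{DJ2} and
\cite{DJ3}. The main theorem of \cite{DJ3} deals with a simple,
rational and $C_2$-cofinite vertex operator algebra
$V=\bigoplus_{n\geq0}V_n$ of central charge $1$ which is a sum of
highest weight Virasoro modules and whose primary vectors all have
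square weights. It says that if $V_0,V_1,V_2,V_3$ have dimensions
$1,0,1,1$ and $\dim V_4\geq3$, then $V\cong V_{\Z\be}^+$ with
$(\be,\be)=2k^2$ for an integer $k\geq2$. We give a short proof of
this result (Theorem \ref{main}).

The proof in \cite{DJ3} finds a special primary vector of weight $4$
through explicit computations and modular invariance. It then builds
$M(1)^+$ and $V_{\Z\be}^+$ inside $V$ one summand at a time. Recently
Gannon and Rayhaun \cite{GR} and S.~Xu \cite{Xs} classified the
strongly rational vertex operator algebras with $c=1$, assuming
respectively positivity of conformal weights and effective central
charge $1$. Both papers use modular forms and tensor categories.

The work closest to ours is that of Carpi, Gaudio and Giorgetti
\cite{CGG}, which was inspired by results on conformal nets \cite{C},
\cite{Xf}. They show that every simple extension of $L(1,0)$ of CFT
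type by modules $L(1,m^2)$ is a fixed point subalgebra of $V_{\Z\al}$,
and this implies the theorem of \cite{DJ3}. They convert such an
extension into a commutative algebra $R$ with an action of
$G=SO_3(\C)$, identify $R$ with the functions on a homogeneous space
$G/H$, and list the possible $H$. The conversion, which is also used
in \cite{Xs}, is the expensive step. It requires a vertex tensor
category of $L(1,0)$-modules, its braided equivalence with the
representations of $G$ \cite{Mc}, the direct limit completion of this
category \cite{CMY}, and the correspondence between extensions and
algebra objects \cite{HKL}, \cite{CMY}.

We keep the outline of \cite{CGG}, and our point is that this theory
is not needed for it. Counting the roots of one polynomial shows that
$V_{\Z\al}$ supplies all the intertwining operators among the
$L(1,m^2)$. This gives the product on $R$. Comparing the locality
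axioms of $V$ and $V_{\Z\al}$ then gives $x(ys)=y(xs)$, which yields
commutativity and associativity at once. Only formal series occur. At
the end, an eigenvector of a $3\times3$ matrix replaces the list of
subgroups of $G$.

Several ingredients are borrowed. The functor $F$ and the operators
$\tY$ of Section 2 are those of McRae \cite{Mc}, who also proved the
injectivity in Proposition \ref{fusion}. Lemma \ref{indep} is due to
Dong and Mason \cite{DM}. The fusion rules of the $L(1,m^2)$ were
obtained from singular vectors by Milas \cite{Mi} (see also
\cite{RT}). The complete reducibility in Lemma \ref{cr} is from
\cite{DJ1}, \cite{DJ2}. Lemma \ref{homog} is a special case of a
theorem in \cite{CGG} (see also \cite{Ma}). The $G$-orbits of primary
vectors of weight $4$ are used in \cite{Xs}. We prove all that we need
of these results.

Section 2 lists the standard facts that we quote and determines the
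intertwining operators. The algebra $R$ is constructed in Section 3
and the group $H$ in Section 4. In Section 5 we show that $H$ is
dihedral and obtain the main theorem.

\section{Preliminaries}

We use the basic language of vertex operator algebras and intertwining
operators as in \cite{FLM} and \cite{FHL}. Let $L(1,h)$ be the
irreducible Virasoro module with central charge $1$ and highest weight
$h$. A homogeneous vector is \emph{primary} if $L(j)$ kills it for all
$j>0$. Let
$$U=V_{\Z\al}=\bigoplus_{n\in\Z}M(1)\otimes e^{n\al},\qquad(\al,\al)=2.$$
This is a simple vertex operator algebra with $U_1\cong sl_2(\C)$. Let
$G=SO_3(\C)\cong PSL_2(\C)$, and let $W_m$ be its irreducible
algebraic representation of dimension $2m+1$. By a $G$-module we mean
a direct sum, possibly infinite, of copies of the $W_m$. We quote the
following five facts.

\begin{itemize}
\item[(A)] \cite[Section 2]{DG} The automorphism group of $U$ is $G$,
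acting on $U_1$ by the adjoint representation. As a module for $G$ and
$L(1,0)$,
$$U\cong\bigoplus_{m\geq0}W_m\otimes L(1,m^2).$$

\item[(B)] \cite{FF}, \cite[Theorem 3.1]{As} For an integer $n\geq0$,
the highest weight vector of $L(1,n^2)$ is killed by an operator
$$L(-1)^{2n+1}+\sum c_{j_1,\dots,j_s}L(-j_1)\cdots L(-j_s),$$
where the sum is over partitions $(j_1,\dots,j_s)$ of $2n+1$ with
$s\leq2n$. This is the singular vector of level $2n+1$ in the Verma
module. The values of the constants are not needed.

\item[(C)] \cite{L} A simple vertex operator algebra
$V=\bigoplus_{n\geq0}V_n$ with $V_0=\C\one$ and $L(1)V_1=0$ has a
unique invariant bilinear form with $(\one,\one)=1$. The form is
symmetric and nondegenerate, and $L(j)$ is adjoint to $L(-j)$.

\item[(D)] \cite{DLM1}, \cite{DLM2} A vertex operator algebra which is
rational or $C_2$-cofinite has finitely many irreducible modules up to
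isomorphism.

\item[(E)] \cite[1.8, 6.7]{B} If a vector in a finite-dimensional
$G$-module has stabilizer $H$, then its orbit is a locally closed
subvariety, and the orbit map identifies it with the variety $G/H$.
\end{itemize}

Let $T\cong\C^\times$ be the maximal torus of $G$ in which $t$ acts on
$M(1)\otimes e^{n\al}$ as $t^n$. Let $\theta\in G$ be the involution
with $\al(j)\mapsto-\al(j)$ and $e^{n\al}\mapsto e^{-n\al}$. Then
$\theta t\theta=t^{-1}$, and the stabilizer of the Cartan subalgebra
$\C\al(-1)\one$ of $U_1$ is $T\cup T\theta$. If $T_k\subset T$ is the
subgroup of order $k$, then by the definitions
\begin{equation}\label{fixed}
U^{\langle T,\theta\rangle}=M(1)^+,\qquad
U^{\langle T_k,\theta\rangle}=V_{\Z k\al}^+.
\end{equation}

We will use the following cancellation rule twice. If a formal series
$f(z,w)$ involves only finitely many negative powers of $w$, and
$r\geq0$, then
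\begin{equation}\label{cancel}
(z-w)^rf(z,w)=0\quad\Longrightarrow\quad f(z,w)=0.
\end{equation}
To see this, look at the coefficient of the lowest power of $w$.

\begin{lem}\label{indep}
The linear map $U\otimes U\to U((z))$, $a\otimes b\mapsto Y(a,z)b$, is
injective.
\end{lem}

\pf Let $K$ be the kernel, $\sum_ia^i\otimes b^i\in K$ and $c\in U$.
By locality, for large $r$,
$$(z-w)^r\sum_iY(a^i,z)Y(c,w)b^i=(z-w)^rY(c,w)\sum_iY(a^i,z)b^i=0.$$
By (\ref{cancel}), $\sum_ia^i\otimes c_nb^i\in K$ for all $n$. So $K$
is a submodule for the action of $U$ on the second factor. Since $U$
is an irreducible $U$-module with only scalar endomorphisms,
$K=K_0\otimes U$ for a subspace $K_0\subset U$. For $a\in K_0$ we have
$Y(a,z)\one=0$, hence $a=0$. \qed

\medskip
For a $G$-module $M$ and a $G$-map $f$, set
$$F(M)=(U\otimes M)^G,\qquad F(f)=\id_U\otimes f.$$
Then $L(1,0)$ acts on $F(M)$ through the first factor. We allow the
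weight spaces of $F(M)$ to be infinite-dimensional. Since $W_m$ is
self-dual, (A) gives
$$F\Big(\bigoplus_mW_m\otimes Q_m\Big)\cong\bigoplus_mL(1,m^2)\otimes Q_m,$$
naturally in the vector spaces $Q_m$. Consequently $S\mapsto F(S)$ is
a bijection from the $G$-submodules of $M$ to the $L(1,0)$-submodules
of $F(M)$, and $F(f)=0$ only if $f=0$.

For $u=\sum_ia^i\otimes x_i\in F(M)$ and
$v=\sum_jb^j\otimes y_j\in F(N)$, put
$$\tY(u,z)v=\sum_{i,j}Y(a^i,z)b^j\otimes x_i\otimes y_j.$$
The coefficients lie in $F(M\otimes N)$ because $G$ acts on $U$ by
automorphisms. The axioms of $U$ show that $\tY$ is an intertwining
operator of $L(1,0)$-modules.

\begin{lem}\label{span}
The coefficients of the series $\tY(u,z)v$, for $u\in F(M)$ and
$v\in F(N)$, span $F(M\otimes N)$.
\end{lem}

\pf We may assume that $M$ and $N$ are irreducible, with bases
$\{x_i\}$ and $\{y_j\}$. By the commutator formula the span is an
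$L(1,0)$-submodule, so it is $F(S)$ for some $S\subset M\otimes N$.
Take nonzero $u=\sum a^i\otimes x_i\in F(M)$ and
$v=\sum b^j\otimes y_j\in F(N)$. Viewed as a $G$-map $M^*\to U$, the
vector $u$ is injective, so the $a^i$ are linearly independent. So are
the $b^j$. If $\lambda\in(M\otimes N)^*$ vanishes on $S$, then
$$\sum_{i,j}\lambda(x_i\otimes y_j)Y(a^i,z)b^j=0,$$
and $\lambda=0$ by Lemma \ref{indep}. Thus $S=M\otimes N$. \qed

\begin{prop}\label{fusion}
For integers $m,n,p\geq0$, the map $\mu\mapsto F(\mu)\circ\tY$ is a
bijection from $\Hom_G(W_m\otimes W_n,W_p)$ to the space $I_{m,n}^p$
of intertwining operators of type $\binom{F(W_p)}{F(W_m)\ F(W_n)}$.
\end{prop}

\pf The map is injective by Lemma \ref{span}. By the Clebsch--Gordan
rule its source has dimension $1$ if $|m-n|\leq p\leq m+n$, and $0$
otherwise. So it suffices to show that $\dim I_{m,n}^p\leq1$, and that
$I_{m,n}^p=0$ for $p$ outside this range. Since
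$I_{m,n}^p\cong I_{n,m}^p$ by skew-symmetry \cite[Section 5.4]{FHL},
we may assume that $n\leq m$.

Let $\cY\in I_{m,n}^p$. Let $u\in L(1,m^2)$ and $v\in L(1,n^2)$ be
highest weight vectors, and let $\pi:L(1,p^2)\to\C$ take the
coefficient of a fixed highest weight vector. Define a linear
functional $\varphi$ on $L(1,n^2)$ by
$$\pi(\cY(u,z)x)=\varphi(x)z^{p^2-m^2-d}\qquad\text{for $x$ of weight }d.$$
As $u$ is primary,
\begin{equation}\label{comm}
[L(j),\cY(u,z)]=z^j\Big(z\frac d{dz}+(j+1)m^2\Big)\cY(u,z)\qquad(j\in\Z).
\end{equation}
For $j>0$ we have $\pi L(-j)=0$, and therefore
\begin{equation}\label{rec}
\varphi(L(-j)x)=(d+jm^2-p^2)\varphi(x).
\end{equation}

Suppose that $\varphi(v)=0$. Then $\varphi=0$ by (\ref{rec}). By
(\ref{comm}), the coefficients of all the series $\cY(u,z)x$ span a
submodule of $L(1,p^2)$. It lies in $\ker\pi$, so it is zero, and
$\cY(u,z)=0$. By the Jacobi identity the vectors $u'$ with
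$\cY(u',z)=0$ form a submodule of $L(1,m^2)$. Hence $\cY=0$. This
proves that $\dim I_{m,n}^p\leq1$.

Now apply $\varphi$ to the relation (B) for $v$. By (\ref{rec}) we get
$f(p^2)\varphi(v)=0$, where $f$ is a polynomial depending only on $m$
and $n$. Its degree is exactly $2n+1$, because a product of $s$
operators $L(-j)$ contributes a polynomial of degree $s$. Thus
$I_{m,n}^p\neq0$ implies $f(p^2)=0$. We already know that
$I_{m,n}^p\neq0$ for the $2n+1$ nonnegative integers
$p=m-n,\dots,m+n$. Their squares exhaust the roots of $f$, so
$I_{m,n}^p=0$ for every other $p$. \qed

\section{Search for the algebra $R$}

For the rest of the paper, $V$ is a simple vertex operator algebra of
central charge $1$ with the following properties:
\begin{itemize}
\item[(1)] $V$ is a sum of highest weight $L(1,0)$-modules.
\item[(2)] $V=\bigoplus_{n\geq0}V_n$, with $V_0=\C\one$, $V_1=0$ and
$\dim V_4\geq3$.
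\item[(3)] Every nonzero primary vector of $V$ has weight $m^2$ for
some $m\in\Z$.
\end{itemize}
The hypotheses of \cite{DJ3} are these, together with rationality,
$C_2$-cofiniteness and $\dim V_2=\dim V_3=1$. In this section we
express the vertex operator $Y_V$ of $V$ through $U$ and a commutative
algebra. Let $P_n$ be the space of primary vectors in $V_n$, and give
$V$ the form in (C).

\begin{lem}\label{cr}
As an $L(1,0)$-module, $V$ is a direct sum of modules $L(1,m^2)$, each
with finite multiplicity. The form is nondegenerate on every $P_n$,
and $P_4\neq0$.
\end{lem}

\pf Let $D_n=\sum_{j>0}L(-j)V_{n-j}$. The form is nondegenerate on
$V_n$, and $P_n$ is the orthogonal complement of $D_n$ in $V_n$. So
$\dim P_n+\dim D_n=\dim V_n$. Since $V_n=P_n+D_n$ by (1), this sum is
direct, and the form is nondegenerate on $P_n$.

If a highest weight submodule of $V$ had a nonzero proper submodule, a
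nonzero vector of least weight in the latter would lie in some
$P_n\cap D_n=0$. So all highest weight submodules of $V$ are
irreducible. The decomposition now follows from (1), (3) and
$\dim V_n<\infty$. By (2), $L(1,0)$ occurs once and $L(1,1)$ does not
occur. As $\dim L(1,0)_4=2<\dim V_4$, the module $L(1,4)$ occurs. \qed

\medskip
By Lemma \ref{cr} we may identify $V$, as an $L(1,0)$-module, with
$F(R)$ for a $G$-module $R$ in which each $W_m$ has finite
multiplicity. Write $R=\bigoplus_iR^i$ with $R^i$ irreducible. By
Proposition \ref{fusion}, the component of $Y_V$ of type
$\binom{F(R^l)}{F(R^i)\ F(R^j)}$ comes from a $G$-map
$R^i\otimes R^j\to R^l$. For fixed $i$ and $j$, only finitely many
$R^l$ receive a nonzero $G$-map from $R^i\otimes R^j$. So these maps
add up to a $G$-map $R\otimes R\to R$, $x\otimes y\mapsto xy$, such
that
\begin{equation}\label{prod}
Y_V(u,z)v=\sum_{i,j}Y(a^i,z)b^j\otimes x_iy_j
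\end{equation}
for all $u=\sum a^i\otimes x_i$ and $v=\sum b^j\otimes y_j$ in $V$.
The vacuum of $V$ has weight $0$, so it is $\one\otimes e$ for a
nonzero $e\in R^G$.

The next proposition is the key step of the paper.

\begin{prop}\label{alg}
$R$ is a commutative associative algebra with identity $e$. Its only
$G$-stable ideals are $0$ and $R$.
\end{prop}

\pf By (\ref{prod}), the axiom $u_{-1}(\one\otimes e)=u$ says that $F$
sends the $G$-map $x\mapsto xe-x$ to zero. Hence $xe=x$ for all
$x\in R$.

Define a $G$-map $\delta:R\otimes R\otimes R\to R$ by
$$\delta(x\otimes y\otimes s)=x(ys)-y(xs).$$
Take $u,v$ as in (\ref{prod}) and $v'=\sum c^l\otimes s_l\in V$. For
large $r$, locality in $V$, formula (\ref{prod}) and locality in $U$
give
\begin{align*}
0&=(z-w)^r[Y_V(u,z),Y_V(v,w)]v'\\
&=(z-w)^r\sum_{i,j,l}Y(a^i,z)Y(b^j,w)c^l\otimes
\big(x_i(y_js_l)-y_j(x_is_l)\big)\\
&=(z-w)^rF(\delta)\,\tY(u,z)\tY(v,w)v'.
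\end{align*}
By (\ref{cancel}), $F(\delta)$ kills the coefficients of every series
$\tY(u,z)\tY(v,w)v'$. By Lemma \ref{span}, applied to the pairs
$(R,R)$ and $(R,R\otimes R)$, these coefficients span
$F(R\otimes R\otimes R)$. So $\delta=0$, that is, $x(ys)=y(xs)$.
Taking $s=e$ gives $xy=yx$, and then
$$x(ys)=x(sy)=s(xy)=(xy)s.$$

Finally, if $I$ is a $G$-stable ideal of $R$, then $F(I)$ is a
$V$-submodule of $V$ by (\ref{prod}). Since $V$ is simple, $I=0$ or
$I=R$. \qed

\section{The subgroup $H$ of $G$}

In this section we realize $V$ as a fixed point subalgebra of $U$.

Choose a maximal ideal of $R$. The quotient is a field of at most
countable dimension over $\C$. It equals $\C$, since a transcendental
element $t$ would give uncountably many linearly independent elements
$(t-c)^{-1}$, $c\in\C$. We obtain an algebra homomorphism
$\chi:R\to\C$ with $\chi(e)=1$. Let
$$H=\{h\in G\mid\chi(hx)=\chi(x)\text{ for all }x\in R\}.$$
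This is a Zariski closed subgroup of $G$. Let $\cO(G/H)$ be the
algebra of regular functions on $G/H$, that is, of right $H$-invariant
regular functions on $G$. It is a $G$-module under left translation,
and it is a domain because $G$ is connected.

\begin{lem}\label{homog}
The map sending $x\in R$ to the function $gH\mapsto\chi(g^{-1}x)$ is a
$G$-equivariant algebra isomorphism $R\to\cO(G/H)$.
\end{lem}

\pf The map is an equivariant algebra homomorphism. Its kernel is a
proper $G$-stable ideal, so by Proposition \ref{alg} we may regard $R$
as a subalgebra of $\cO(G/H)$.

The group $H$ is the intersection of the stabilizers of the vectors
$\chi|_E\in E^*$, where $E$ runs over the finite-dimensional
$G$-submodules of $R$. These stabilizers are closed and shrink as $E$
grows. Since $G$ is a Noetherian space, one of them equals $H$. For
this $E$, (E) identifies $G/H$ with a locally closed subvariety of
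$E^*$, on which the polynomial functions of $E^*$ restrict to elements
of $R$. Hence every element of $\cO(G/H)$ is a quotient of two
elements of $R$.

Let $M$ be a finite-dimensional $G$-submodule of $\cO(G/H)$. Then
$\{x\in R\mid xM\subset R\}$ is a $G$-stable ideal of $R$. It is
nonzero, as it contains a common denominator for a basis of $M$. By
Proposition \ref{alg} it contains $e$, so $M\subset R$. Such
submodules $M$ span $\cO(G/H)$. \qed

\begin{prop}\label{orb}
The map $\id_U\otimes\chi$ is an isomorphism of vertex operator
algebras from $V$ onto $U^H$.
\end{prop}

\pf By Lemma \ref{homog}, $V=(U\otimes\cO(G/H))^G$ is the space of
$G$-equivariant regular maps from $G/H$ to finite-dimensional
$G$-submodules of $U$, and $\id_U\otimes\chi$ is evaluation at the
coset $H$. These maps are exactly the maps $gH\mapsto ga$ with
$a\in U^H$. So $\id_U\otimes\chi$ is a bijection onto $U^H$. It
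respects vertex operators by (\ref{prod}), since $\chi$ is
multiplicative. It sends the vacuum $\one\otimes e$ to $\one$, and the
Virasoro vector $L(-2)(\one\otimes e)$ to $\omega$. \qed

\section{Identification of $V$ with $V_{\Z\be}^+$}

We now identify $V$ with $U^H$ and determine $H$. We are free to
replace $H$ by a conjugate, since $g\in G$ maps $U^H$ isomorphically
onto $U^{gHg^{-1}}$.

\begin{lem}\label{dihedral}
The group $H$ is conjugate to $\langle T,\theta\rangle$ or to
$\langle T_k,\theta\rangle$ for some $k\geq2$.
\end{lem}

\pf Identify $U_1$ with $\C^3$ by an orthonormal basis for the Killing
form. By (A), the primary vectors of weight $4$ in $U$ form the module
$W_2$. We realize it as the traceless symmetric $3\times3$ matrices,
with $G$ acting by conjugation. Then $P_4=W_2^H$.

By the uniqueness in (C), the normalized invariant form of $U$ is
$G$-invariant and restricts to that of $V$. By Schur's lemma it is a
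multiple of $\tr(XX')$ on $W_2$. So Lemma \ref{cr} gives a symmetric
matrix $X$ which commutes with $H$ and satisfies
$$\tr X=0,\qquad\tr X^2\neq0.$$
The three eigenvalues of $X$ are then not all equal, so one of them is
simple. Its eigenline $\ell\subset U_1$ is stable under $H$. The
generalized eigenspaces of a symmetric matrix are mutually orthogonal,
so $\ell$ is not isotropic. Thus $\ell$ is a Cartan subalgebra of
$U_1\cong sl_2(\C)$. After conjugation we have $\ell=\C\al(-1)\one$,
and so $H\subset T\cup T\theta$.

Since $T$ fixes $\al(-1)\one$ and $V_1=0$, the group $H$ contains an
element $t\theta$ with $t\in T$. Choose $s\in T$ with $s^2=t$. Then
$s^{-1}(t\theta)s=\theta$, so after a further conjugation
$H=\langle H\cap T,\theta\rangle$. The Zariski closed subgroup
$H\cap T$ of $\C^\times$ is $T$ or some $T_k$. Finally $k\neq1$, as
otherwise $e^\al+e^{-\al}\in V_1$. \qed

\medskip
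The main theorem of \cite{DJ3} is contained in the following
statement.

\begin{theorem}\label{main}
Let $V$ be a simple vertex operator algebra of central charge $1$
satisfying {\rm(1)--(3)}. If $V$ is rational or $C_2$-cofinite, then
$$V\cong V_{\Z\be}^+,\qquad(\be,\be)=2k^2,$$
for an integer $k\geq2$. Here $k^2$ is the least $n$ with
$\dim V_n\neq\dim M(1)^+_n$.
\end{theorem}

\pf By Proposition \ref{orb}, Lemma \ref{dihedral} and (\ref{fixed}),
$V$ is isomorphic to $M(1)^+$ or to $V_{\Z\be}^+$ with $\be=k\al$ and
$k\geq2$.

For every $h\in\C$ there is a Fock module for $M(1)$ with a
one-dimensional lowest weight space of weight $h$. The
$M(1)^+$-submodule generated by this space has an irreducible quotient
of lowest weight $h$. So $M(1)^+$ has infinitely many inequivalent
irreducible modules, and $V\not\cong M(1)^+$ by (D).

The last assertion holds because $V_{\Z\be}^+$ coincides with its
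subalgebra $M(1)^+$ in weights below $k^2$, and contains the further
vector $e^\be+e^{-\be}$ of weight $k^2$. \qed

\end{document}
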